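\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\defect}{def}

\begin{document}

\title{\bf Dual defects of toric varieties in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
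\maketitle

\begin{abstract}
\noindent
The singular Laurent polynomials with a given set of monomials need not form a hypersurface. We compute the codimension of this locus in deterministic polynomial time. The numbers of variables and monomials are part of the input, and the exponents are written in binary. Our algorithm also finds a singular polynomial whose Hessian has maximal rank, a canonical Cayley decomposition, and a top-dimensional cone of the tropical discriminant. It rests on a min-max formula that holds for all coordinate projections, so it computes the algebraic matroids of sparse discriminants and resultants as well.
\end{abstract}

\section{Introduction}

A polynomial in one variable has a multiple root exactly when its discriminant vanishes. Gelfand, Kapranov and Zelevinsky \cite{GKZ} extended this notion to Laurent polynomials
\begin{equation}\label{eq:f}
f \,\,=\,\, c_1x^{a_1}+c_2x^{a_2}+\cdots+c_nx^{a_n}
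\end{equation}
with any support $A=\{a_1,\ldots,a_n\}\subset\Z^d$. Let $\nabla_A\subset\C^n$ be the closure of the set of vectors $c$ for which $f$ has a singular zero in $(\C^*)^d$. This is the cone over the dual of the projective toric variety of $A$. If $\nabla_A$ is a hypersurface then its equation is the {\em $A$-discriminant}. The first question about a given $A$ is whether this equation exists, that is, whether the {\em dual defect}
$$ \defect(A)\,\,=\,\,\codim(\nabla_A)-1 $$
is zero. In this paper we show that $\defect(A)$ can be computed in deterministic polynomial time.

A small example with positive defect is the triangular prism. Its polynomials are the dehomogenized bilinear forms with a $2\times3$-matrix of coefficients. The variety $\nabla_A$ consists of the matrices of rank $\leq 1$, so it has codimension two. The reason can be seen in the prism: it is a union of three edges which lie over the vertices of a triangle, and these three edges span only one direction. A partition of $A$ into the fibers of an affine map onto the vertices of a simplex is called a {\em Cayley decomposition}.

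A second example shows that one cannot simply search for such decompositions. Let $b_1,\ldots,b_n$ be nonzero integers with sum zero, and let $A$ be a circuit whose affine relation is $\sum b_ia_i=0$. Then $A$ has a nontrivial Cayley decomposition if and only if some proper nonempty subset of the $b_i$ sums to zero. This is the subset sum problem, which is NP-complete. The dual defect of a circuit, on the other hand, is always zero.

Configurations with positive defect have been studied by many authors. Di Rocco \cite{DR} classified the smooth ones. Dickenstein, Feichtner and Sturmfels \cite{DFS} used tropical geometry to express $\dim(\nabla_A)$ as a maximum over the flags of a matroid. Other descriptions use Gale duality \cite{CC}, Euler obstructions \cite{MT}, or iterated circuits \cite{Est}. The work closest to ours is that of Furukawa and Ito \cite{FI}, who express $\defect(A)$ as a maximum over Cayley decompositions. We refer to Cattani and Dickenstein \cite{CD} for a comparison. The general formulas range over exponentially many flags, faces, subsets or partitions. In practice one uses instead the formula of Katz \cite[Chapter 1]{GKZ} and evaluates a Hessian at a random point. To our knowledge, no deterministic polynomial-time method has been given. For resultants, such a method was found by Jensen and Yu \cite{JY}, using matroid intersection.

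The obstacle to removing the random choice is well known. Given square matrices $M_1,\ldots,M_m$, consider the variety parametrized by $(1:x:y:x^TM_1y:\cdots:x^TM_my)$. Its dual defect is twice the corank of a general linear combination of the $M_l$. Computing that corank is Edmonds' problem \cite{Edm}, and a deterministic polynomial-time solution would imply lower bounds in complexity theory \cite{KI}. We must therefore use a special feature of toric varieties.

That feature is visible in the Horn uniformization \cite{Kap}, which writes $\nabla_A$ as the closed image of a map
\begin{equation}\label{eq:horn}
L\times T\,\longrightarrow\,\C^n,\qquad (u,t)\,\mapsto\,(u_1t_1,\ldots,u_nt_n).
\end{equation}
Here $L$ is a linear subspace of $\C^n$ and $T$ is a subtorus of $(\C^*)^n$. For discriminants, the Lie algebra of $T$ equals $L^\perp$. Our results hold whenever it {\em contains} $L^\perp$. This larger class includes resultants, and it is closed under coordinate projections.

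The paper is organized as follows. In Section~\ref{sec:setup} we state a min-max formula for the dimension of the image of (\ref{eq:horn}), and our main result, Theorem~\ref{thm:main}, which says that both optima can be found in polynomial time. In Section~\ref{sec:planes} we prove that a point of $L$ is optimal if it cannot be improved within a short list of planes. Section~\ref{sec:algorithm} turns this into an algorithm. In Section~\ref{sec:flags} we use residues to convert an optimal point into an optimal flag in the tropical formula of \cite{DFS}. Section~\ref{sec:applications} contains the consequences for discriminants, resultants and Hessians.

\section{Linear Spaces, Tori, and Cayley Families}
\label{sec:setup}

We regard $\Q^n$ as a ring under coordinatewise multiplication, and we write $\langle u,v\rangle=\sum u_iv_i$. The indicator vector of a subset $P$ of $[n]=\{1,\ldots,n\}$ is denoted by $e_P$. Our input is a pair of linear subspaces, given by bases,
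$$ V\,\subseteq\, W\,\subseteq\,\Q^n. $$
Put $L=V^\perp$ and let $T_W\subset(\C^*)^n$ be the subtorus with Lie algebra $W\otimes\C$. We define $X(V,W)\subset\C^n$ to be the closure of the image of $(L\otimes\C)\times T_W$ under the map (\ref{eq:horn}).

For instance, let $V=W$ be the space of affine functions on $A$. The polynomial (\ref{eq:f}) has a singular zero at $x$ if and only if $(c_1x^{a_1},\ldots,c_nx^{a_n})$ is orthogonal to $V$. Hence $X(V,V)=\nabla_A$.

Each $u\in L$ defines a linear map $H_u\colon V\to W^*$, whose kernel we denote by $K(u)$:
$$ H_u(v)(w)\,=\,\langle u,vw\rangle,\qquad
K(u)\,=\,\{v\in V: \langle u,vw\rangle=0\ \text{ for all } w\in W\}. $$

\begin{lemma}\label{lem:tangent}
The codimension of $X(V,W)$ is the minimum of $\,\dim K(u)$ over all $u\in L$.
\end{lemma}

\begin{proof}
The differential of (\ref{eq:horn}) at $(u,t)$ has image $t\cdot(L+uW)$, with scalars extended to $\C$. The dimension of $X(V,W)$ is the largest rank of this differential. That rank is attained at a rational $u$, because rational points are Zariski dense. Finally, $(L+uW)^\perp=K(u)$.
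\end{proof}

Thus every point of $L$ gives an upper bound on the codimension. We next describe lower bounds. A {\em Cayley family} is a collection $\cP$, possibly empty, of disjoint nonempty subsets $P\subseteq[n]$ with $e_P\in V$. Let $R_\cP\subseteq V$ be the span of these vectors $e_P$. We set
$$ Z_\cP\,=\,\{w\in W: e_Pw\in V\ \text{ for all } P\in\cP\}
\qquad\text{and}\qquad
\delta(\cP)\,=\,|\cP|-\dim(W/Z_\cP). $$

\begin{lemma}\label{lem:weak}
Every Cayley family $\cP$ and every $u\in L$ satisfy $\,\dim(K(u)\cap R_\cP)\geq\delta(\cP)$.
\end{lemma}

\begin{proof}
If $v\in R_\cP$ and $w\in Z_\cP$ then $vw\in V$, so $\langle u,vw\rangle=0$. Hence $H_u$ maps the space $R_\cP$, which has dimension $|\cP|$, into $(W/Z_\cP)^*$.
\end{proof}

The following two theorems will be proved in Sections~\ref{sec:planes} and~\ref{sec:algorithm}.

\begin{theorem}\label{thm:minmax}
For all subspaces $V\subseteq W\subseteq\Q^n$ we have
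\begin{equation}\label{eq:minmax}
\codim X(V,W)\,\,=\,\,\min_{u\in L}\,\dim K(u)\,\,=\,\,\max_{\cP}\,\delta(\cP),
\end{equation}
where $\cP$ runs over all Cayley families. There is a unique optimal family $\cP_0$ such that $R_{\cP_0}\subseteq R_\cQ$ for every optimal family $\cQ$.
\end{theorem}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm which, given bases of $V\subseteq W\subseteq\Q^n$, computes the codimension of $X(V,W)$, a point $u\in L$ that attains the minimum in \eqref{eq:minmax}, and the family $\cP_0$. The number of arithmetic operations is bounded by a polynomial in $n$ alone.
\end{theorem}

When $V=W$ is the space of affine functions on $A$, the Cayley families that cover $[n]$ are the Cayley decompositions of $A$. In that case the annihilator of $Z_\cP$ is the smallest subspace modulo which the affine spans of the parts become independent, and Theorem~\ref{thm:minmax} is a form of the theorem of Furukawa and Ito \cite{FI}. Our proof does not use their result.

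\begin{example}\label{ex:prism}
For the prism, $V=W$ is the $4$-dimensional space of $2\times3$-matrices with entries $\alpha_i+\beta_j$. Let $\cP$ consist of the three columns. Then $Z_\cP$ is defined by $\alpha_1=\alpha_2$, so $\delta(\cP)=3-1=2$. This is the codimension of $\nabla_A$. The two rows also form a Cayley family, but it gives only the bound $2-2=0$.
\end{example}

\section{Searching Along Planes}
\label{sec:planes}

We wish to reach an optimal point of $L$ by local improvements. The rank of $H_u$ is too coarse to measure our progress, so we also record which coordinates agree on $K(u)$. The use of a secondary objective of this kind is due to Geelen \cite{Gee}, in the setting of matrix completion.

We adopt the convention that $v_0=0$ for all $v\in\Q^n$. Two indices $i,j\in\{0,1,\ldots,n\}$ are {\em tied at $u$} if $v_i=v_j$ for all $v\in K(u)$. This is an equivalence relation. Let $\cP(u)$ be the set of its classes that do not contain $0$, and let $R(u)$ be the span of their indicator vectors. Thus $R(u)$ consists of all vectors whose tied coordinates agree. It contains $K(u)$ and it is closed under multiplication.

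We call $\kappa\in K(u)$ {\em separating} if $\kappa_i=\kappa_j$ holds only for tied pairs. A general element of $K(u)$ is separating. Such a vector takes distinct nonzero values on the members of $\cP(u)$. By the Vandermonde determinant,
\begin{equation}\label{eq:powers}
R(u)\,\,=\,\,{\rm span}\{\kappa,\kappa^2,\kappa^3,\ldots\}.
\end{equation}

Ties can be read off from ranks. For $0\leq i\leq j\leq n$ consider the linear map
$$ M_{ij}(u)\colon\, V\to W^*\oplus\Q,\qquad v\,\mapsto\,(H_u(v),\,v_i-v_j). $$
Its rank equals that of $H_u$ if $i$ and $j$ are tied, in particular if $i=j$. Otherwise its rank is larger by one. Let $M(u)$ be the block diagonal matrix formed by all the $M_{ij}(u)$. The entries of $M(u)$ are affine-linear functions of $u$, and its rank is at most
$$ D\,\,=\,\,n\binom{n+2}{2}. $$

We fix vectors $b_1,\ldots,b_m$ that span $L$, where $1\leq m\leq n$. For $\kappa\in K(u)$ the product $u\kappa$ lies in $W^\perp$, and hence in $L$. The planes in the next theorem are therefore contained in $L$.

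\begin{theorem}\label{thm:local}
Let $u\in L$ and let $\kappa\in K(u)$ be separating. Suppose that
\begin{equation}\label{eq:planes}
\rank M(u+s\,u\kappa+t\,b_l)\,\leq\,\rank M(u)\qquad\text{for all } s,t\in\Q \text{ and } l=1,\ldots,m.
\end{equation}
Then $\cP(u)$ is a Cayley family and $\,\delta(\cP(u))=\dim K(u)=\codim X(V,W)$.
\end{theorem}

We need one standard fact about matrices of constant rank.

\begin{lemma}\label{lem:lift}
Let $\FF$ be a field and let $N$ be a matrix over $\FF[\![s]\!]$ whose rank over $\FF(\!(s)\!)$ equals the rank of $N(0)$. If $Nv\equiv0$ modulo $s^j$, then there is a vector $v'\equiv v$ modulo $s^j$ with $Nv'=0$.
\end{lemma}

\begin{proof}
We may assume that $N$ is in Smith normal form. By the hypothesis on ranks, its nonzero diagonal entries are units. The corresponding coordinates of $v$ are divisible by $s^j$, and we replace them by zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
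We now treat $s$ and $t$ as indeterminates. By (\ref{eq:planes}), the rank of $M(u+s\,u\kappa+t\,b_l)$ over $\Q(s,t)$ is at most that of $M(u)$. The rank of a block cannot increase under specialization. We conclude:
\begin{itemize}
\item[$(*)$] Each block $M_{ij}$, and in particular $H$, has the same rank at the four points
$$u,\qquad u+s\,u\kappa,\qquad u+t\,b_l,\qquad u+s\,u\kappa+t\,b_l.$$
\end{itemize}
The rest of the proof has three steps. We abbreviate $u_s=u(1+s\kappa)$ and $R=R(u)$.

\smallskip
\noindent{\em Step 1. Let $\FF=\Q(\!(s)\!)$. If $\psi\in V\otimes\FF$ is in the kernel of $H_{u_s}$, then $\psi^2\in V\otimes\FF$.}

Fix $l$. By $(*)$ and Lemma~\ref{lem:lift}, applied over $\FF[\![t]\!]$, the kernel of $H_{u_s+tb_l}$ contains a series $\psi+t\psi_1+\cdots$ with coefficients in $V\otimes\FF$. Since $V\subseteq W$, we can evaluate its image at $\psi$. The coefficient of $t$ gives
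$$ \langle b_l,\psi^2\rangle+\langle u_s,\psi_1\psi\rangle\,=\,0. $$
The second term equals $H_{u_s}(\psi)(\psi_1)$, which is zero. Hence $\psi^2$ is orthogonal to $b_1,\ldots,b_m$, so it lies in $V\otimes\FF$.

\smallskip
\noindent{\em Step 2. The space $R$ is contained in $V$, so $\cP(u)$ is a Cayley family.}

By (\ref{eq:powers}) it suffices to show that all positive powers of $\kappa$ lie in $V$. Consider the series
$$ \varphi\,=\,\frac{\kappa}{1+s\kappa}\,=\,\sum_{i\geq0}(-s)^i\kappa^{i+1},
\qquad
\varphi^2\,=\,\sum_{i\geq0}(i+1)(-s)^i\kappa^{i+2}. $$
For every $w\in W$ we have $\langle u_s,\varphi w\rangle=\langle u,\kappa w\rangle=0$. Suppose that $\kappa,\ldots,\kappa^j\in V$, which is true for $j=1$. Then the truncation of $\varphi$ modulo $s^j$ has its coefficients in $V$, and it is annihilated by $H_{u_s}$ modulo $s^j$. By $(*)$ and Lemma~\ref{lem:lift}, there is a series $\psi\in V[\![s]\!]$ in the kernel of $H_{u_s}$ with $\psi\equiv\varphi$ modulo $s^j$. By Step 1, all coefficients of $\psi^2$ lie in $V$. The coefficient of $s^{j-1}$ agrees with that in $\varphi^2$, which is $(-1)^{j-1}j\,\kappa^{j+1}$. Hence $\kappa^{j+1}\in V$, and the induction is complete.

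\smallskip
\noindent{\em Step 3. We have $\,\delta(\cP(u))\geq\dim K(u)$.}

Consider the bilinear form $(v,w)\mapsto\langle u,vw\rangle$ on $R\times W$. Its left kernel is $K(u)$, because $K(u)\subseteq R\subseteq V$. Let $Y\subseteq W$ be its right kernel. Then
\begin{equation}\label{eq:Y}
|\cP(u)|-\dim K(u)\,\,=\,\,\dim(W/Y).
\end{equation}
It is enough to prove that $Y\subseteq Z_{\cP(u)}$.

Fix $l$. By $(*)$ and Lemma~\ref{lem:lift}, the kernel of $H_{u+tb_l}$ contains a series $\kappa+t\kappa_1+\cdots$. If $i$ and $j$ are tied at $u$, then $M_{ij}$ and $H$ have equal rank at $u$. By $(*)$ they also have equal rank at $u+tb_l$, so the coordinates $i$ and $j$ of our series agree. This shows that $\kappa_1\in R$. Now let $w\in Y$. Evaluating the image of the series at $w$ and taking the coefficient of $t$, we find
$$ \langle b_l,\kappa w\rangle\,=\,-\langle u,\kappa_1w\rangle\,=\,0. $$
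This holds for all $l$, so $\kappa w\in V\subseteq W$. Moreover, $\kappa w$ lies in $Y$, because $\kappa R\subseteq R$. We have shown that $\kappa Y\subseteq Y\cap V$. By iteration, $\kappa^jw\in V$ for all $j\geq1$. By (\ref{eq:powers}), we get $e_Pw\in V$ for all $P\in\cP(u)$, as required.

\smallskip
Lemmas~\ref{lem:tangent} and~\ref{lem:weak} give $\delta(\cP(u))\leq\codim X(V,W)\leq\dim K(u)$. By Step 3, these three numbers are equal.
\end{proof}

For $V=W$ and general $u$, Step 2 reflects the classical fact that a general tangent hyperplane touches a variety along a linear space. That fact is also the source of the Cayley decomposition in \cite{FI}. The content of Theorem~\ref{thm:local} is that $u$ only needs to be general within $m$ planes, and this can be tested.

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Choose $u\in L$ so that the rank of $M(u)$ is maximal. Then (\ref{eq:planes}) holds, and Theorem~\ref{thm:local}, together with Lemmas~\ref{lem:tangent} and~\ref{lem:weak}, gives (\ref{eq:minmax}).

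Now let $u$ be any point that satisfies the hypothesis of Theorem~\ref{thm:local}, and let $\cQ$ be an optimal family. By Lemma~\ref{lem:weak} we have $\dim(K(u)\cap R_\cQ)\geq\delta(\cQ)=\dim K(u)$, so $K(u)\subseteq R_\cQ$. The space $R_\cQ$ is closed under multiplication, so (\ref{eq:powers}) implies $R(u)\subseteq R_\cQ$. Hence $\cP_0=\cP(u)$ has the stated property. It is unique because a family $\cP$ is determined by $R_\cP$.
\end{proof}

\section{The Algorithm}
\label{sec:algorithm}

Moving repeatedly in the direction $u\kappa$ could make the coordinates of $u$ very large. We prevent this with a rounding device that appears in the work of de Graaf, Ivanyos and R\'onyai \cite{GIR}.

\begin{lemma}\label{lem:round}
Let $g\in\Q[x_1,\ldots,x_m]$ have degree at most $e$. Given a rational point where $g$ is nonzero, one can find such a point in $\{0,1,\ldots,e\}^m$ with at most $m(e+1)$ evaluations of $g$.
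\end{lemma}

\begin{proof}
Treat the coordinates one at a time. With the others fixed, $g$ is a nonzero polynomial of degree at most $e$ in the current coordinate, so one of the values $0,1,\ldots,e$ is not a root.
\end{proof}

We shall also need to avoid finitely many hyperplanes in a space with basis $v^{(1)},\ldots,v^{(k)}$. For $k\geq1$, a hyperplane contains at most $k-1$ points of the moment curve $\sum_i\theta^{i-1}v^{(i)}$. Hence any $h$ hyperplanes are avoided by one of the values $\theta=0,1,\ldots,hk$.

Here is our algorithm. It starts with $u=0$.
\begin{enumerate}
\item Compute a basis of $K(u)$ and the ties at $u$. Find a separating vector $\kappa\in K(u)$ on the moment curve of that basis. If $K(u)=0$, take $\kappa=0$.
\item For all $l\in\{1,\ldots,m\}$ and $s,t\in\{0,1,\ldots,D\}$, compute the rank of $M$ at the point $u'=u+s\,u\kappa+t\,b_l$. If none of these ranks exceeds $\rank M(u)$, then output $\dim K(u)$, $u$ and $\cP(u)$, and stop.
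\item Otherwise take a point $u'$ with larger rank, and a nonzero minor of $M(u')$ of maximal size. Regard this minor of $M(x_1b_1+\cdots+x_mb_m)$ as a polynomial in $x$. Use Lemma~\ref{lem:round} to find $x\in\{0,1,\ldots,D\}^m$ where it is nonzero. Replace $u$ by $\sum x_lb_l$ and return to 1.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every minor of $M(u+s\,u\kappa+t\,b_l)$ is a polynomial of degree at most $D$ in $s$ and $t$. If it vanishes on $\{0,\ldots,D\}^2$ then it vanishes identically. Hence (\ref{eq:planes}) holds when the algorithm stops. The output is then correct by Theorem~\ref{thm:local} and the proof of Theorem~\ref{thm:minmax}.

The rank of $M(u)$ increases in each round but the last, so there are at most $D+1$ rounds. A round consists of polynomially many Gaussian eliminations on matrices whose dimensions are polynomial in $n$. This bounds the number of arithmetic operations.

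At the start of each round, $u$ is a combination of $b_1,\ldots,b_m$ with coefficients in $\{0,\ldots,D\}$. Its bit size is therefore bounded by a polynomial in the size of the input, independently of the round. The vectors $\kappa$ and $u'$, and the coefficients of $u'$ with respect to $b_1,\ldots,b_m$, are obtained from $u$ by a bounded number of linear algebra operations. Gaussian elimination can be carried out with numbers of polynomial size \cite{Edm}. Hence all numbers that occur have polynomial size.
\end{proof}

We have made no effort to optimize the running time. The next example shows why the ties are needed.

\begin{example}
Let $G$ be a bipartite graph with vertex classes $I$ and $J$. Take one coordinate for each edge and one for each $i\in I$. Let $P_i$ consist of $i$ and the edges at $i$, and let $Q_j$ consist of the edges at $j\in J$. Let $V$ be spanned by the $e_{P_i}$, and let $W$ be spanned by $V$ and the $e_{Q_j}$. The edge coordinates $u_{ij}$ are free parameters on $L$, and $H_u$ is the weighted biadjacency matrix $(u_{ij})$. Let $b_1,\ldots,b_m$ be the corresponding basis of $L$.

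Suppose that the $u_{ij}$ form the incidence vector of a matching that is maximal but not maximum. Then $u\kappa=0$, and no change of a single $u_{ij}$ increases the rank of $H_u$. However, let $i$ be unmatched and let $j$ be a neighbor of $i$ that is matched to $i'$. Making $u_{ij}$ nonzero breaks the tie between $i'$ and $0$, so the rank of $M$ goes up. This is the first step in growing an alternating tree.
\end{example}

\begin{remark}
In the language of Edmonds' problem, $R_{\cP_0}$ is a shrunk subspace for the space of matrices $\{H_u:u\in L\}$, and Theorem~\ref{thm:minmax} implies that the commutative and noncommutative ranks of this space agree. Given that theorem, the number $\codim X(V,W)$ can therefore also be obtained from the algorithms for noncommutative rank in \cite{GGOW,IQS}. For $V=W$ the same deduction can be made from \cite{FI}, although we have not seen it recorded. The rank witnesses in that theory are substitutions of matrices for the variables. Our algorithm finds a point of $L$, which is what the next section requires.
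\end{remark}

\section{From Points to Flags}
\label{sec:flags}

In this section we assume that $L$ is not contained in a coordinate hyperplane. This can always be arranged by deleting the coordinates that vanish on $L$. The {\em flats} of the matroid of $L$ are the zero sets $\{i:x_i=0\}$ of the vectors $x\in L$. Each chain of flats gives a cone of the Bergman fan of $L$, spanned by their indicator vectors. By \cite[Theorem 3.1]{DFS}, the tropicalization of $X(V,W)$ is the Minkowski sum of this fan and the real span of $W$. In particular,
\begin{equation}\label{eq:flags}
\dim X(V,W)\,\,=\,\,\max\,\dim\bigl(W+{\rm span}\{e_{F_1},\ldots,e_{F_\rho}\}\bigr),
\end{equation}
where the maximum is over all chains of flats $F_1\subset\cdots\subset F_\rho$.

Our goal is to find an optimal chain. We do this by taking iterated residues of a logarithmic form; see \cite{CDFV} for the connection between such forms and tropicalization. At each stage, a point where the form is nonzero tells us which residue to take. For $\lambda\in\Q^n$ we write $\lambda(F)=\langle\lambda,e_F\rangle$.

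\begin{proposition}\label{prop:flags}
Let $U\subseteq\Q^n$ be any subspace, and let $u\in L$ have no zero coordinate. Suppose that the bilinear form
$$ J_u(\lambda,\xi)\,=\,\sum_{i=1}^n\frac{\lambda_i\xi_i}{u_i} $$
on $U\times L$ has rank at least $\rho$. Then one can find in polynomial time a chain of flats $F_1\subset\cdots\subset F_\rho$ such that the functionals $\lambda\mapsto\lambda(F_j)$ are linearly independent on $U$.
\end{proposition}

\begin{proof}
We use induction on $\rho$, the case $\rho=0$ being trivial. From bases of $U$ and $L$ select $\lambda^1,\ldots,\lambda^\rho$ and $\xi^1,\ldots,\xi^\rho$ such that $\det(J_u(\lambda^a,\xi^b))\neq0$. Call two indices {\em parallel} if their coordinate functions on $L$ are proportional. We replace $\xi^1$ by a vector $\xi\in L$ such that the determinant remains nonzero, all $\xi_i$ are nonzero, and $\xi_i/u_i\neq\xi_j/u_j$ whenever $i$ and $j$ are not parallel. These conditions exclude at most $n^2+1$ hyperplanes in $L$, so $\xi$ can be found on a moment curve.

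Consider the rational function
$$ g(t)\,\,=\,\,\det\bigl(J_{u+t\xi}(\lambda^a,\xi^b)\bigr)_{1\leq a,b\leq\rho}. $$
It is nonzero at $t=0$ and it tends to zero as $t\to\infty$. Hence it has a pole $t_0$, which must be one of the numbers $-u_i/\xi_i$. By our choice of $\xi$, the zero set of $u'=u+t_0\xi$ is a single parallel class $F$. Fix $i\in F$. The entry of our matrix in position $(a,b)$ equals
\begin{equation}\label{eq:entry}
\lambda^a(F)\,\frac{\xi^b_i}{u_i+t\xi_i}\,\,+\,\,\sum_{j\notin F}\frac{\lambda^a_j\,\xi^b_j}{u_j+t\xi_j}.
\end{equation}
The sum over $j$ is regular at $t_0$, so some $\lambda^a(F)$ is nonzero. After row operations we may assume that $\lambda^1(F)=1$ and $\lambda^a(F)=0$ for $a\geq2$. By subtracting multiples of $\xi^1=\xi$, we may also assume that $\xi^b$ vanishes on $F$ for $b\geq2$. These operations multiply $g$ by a nonzero constant. Now the first term of (\ref{eq:entry}) equals $1/(t-t_0)$ for $a=b=1$, and it is zero otherwise. Since $g$ has a pole at $t_0$, the complementary minor does not vanish there:
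\begin{equation}\label{eq:residue}
\det\Bigl(\,\sum_{j\notin F}\frac{\lambda^a_j\,\xi^b_j}{u'_j}\,\Bigr)_{2\leq a,b\leq\rho}\,\neq\,0.
\end{equation}
The same calculation decides, for each of the at most $n$ candidates for $t_0$, whether it is a pole.

Let $L'$ and $U'$ be the projections of $\{x\in L:x|_F=0\}$ and $\{\lambda\in U:\lambda(F)=0\}$ to the coordinates outside $F$. By (\ref{eq:residue}), the form $J_{u'}$ on $U'\times L'$ has rank at least $\rho-1$. By induction we obtain flats $F'_2\subset\cdots\subset F'_\rho$ for $L'$ whose functionals are independent on $U'$. The sets $F_1=F$ and $F_j=F\cup F'_j$ are flats for $L$. Their functionals are independent on $U$, because the first is nonzero and the others are independent on its kernel.

It remains to bound the sizes of the numbers. At every stage of the recursion, the current spaces are obtained from the original $L$ and $U$ by imposing equations with coefficients $0$ and $1$ and then projecting. So they have bases of polynomial size, which we compute afresh from the input. Before each recursive call we take a nonzero minor of $J_{u'}$ of size $\rho-1$ in these bases, and we multiply it by $(\prod_{j\notin F}u'_j)^\rho$. As a function of $u'$, this is a polynomial of degree at most $n^2$ that vanishes on all coordinate hyperplanes. By Lemma~\ref{lem:round}, we can replace $u'$ by a point with coefficients in $\{0,\ldots,n^2\}$ in the basis of $L'$. Thus the sizes do not accumulate.
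\end{proof}

\begin{theorem}\label{thm:flags}
Given $V\subseteq W\subseteq\Q^n$, a chain of flats that attains the maximum in \eqref{eq:flags} can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
Compute an optimal point $u$ by Theorem~\ref{thm:main}, and a vector $u^0\in L$ with no zero coordinate. For some $t\in\{0,\ldots,2n\}$, the point $u+tu^0$ is optimal and has no zero coordinate. Indeed, we only need to avoid the zeros of one minor of $H$ and of the $n$ coordinates. Replace $u$ by this point and put $U=W^\perp$. Then
$$ \rank J_u\,=\,\dim(u^{-1}L+W)-\dim W\,=\,\dim X(V,W)-\dim W. $$
Proposition~\ref{prop:flags} returns this many flats, with indicator vectors that are independent modulo~$W$.
\end{proof}

\section{Discriminants, Resultants, and Hessians}
\label{sec:applications}

We now return to the problem in the introduction. After a linear change of exponents, we may assume that $A$ affinely spans $\Q^d$.

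\begin{theorem}\label{thm:discriminant}
Given $A\subset\Z^d$, the following can be computed in deterministic polynomial time:
\begin{enumerate}
\item[\rm (a)] the dual defect $\defect(A)$, and hence whether the $A$-discriminant exists;
\item[\rm (b)] a Laurent polynomial \eqref{eq:f} with integer coefficients and a singular zero at $(1,\ldots,1)$, whose Hessian at that point has the largest possible rank, namely $d-\defect(A)$;
\item[\rm (c)] the unique coarsest Cayley decomposition $\cP$ of $A$ with $\delta(\cP)=\defect(A)+1$;
\item[\rm (d)] a top-dimensional cone in the tropicalization of $\nabla_A$, provided $A$ is not a pyramid.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=W$ be the space of affine functions on $A$, and apply Theorem~\ref{thm:main}. This gives (a). For $u\in L$, the polynomial $\sum u_ix^{a_i}$ has a singular zero at $(1,\ldots,1)$, with Hessian $\sum u_ia_ia_i^T$. The constant functions lie in $K(u)$, and this Hessian is the form that $H_u$ induces on $V$ modulo constants. Its corank is $\dim K(u)-1$. Clearing denominators in the optimal point $u$ gives (b). Since $(1,\ldots,1)\in K(u)$, the family $\cP_0=\cP(u)$ covers $[n]$, and this gives (c). Finally, $A$ is not a pyramid precisely when $L$ lies in no coordinate hyperplane, so (d) follows from Theorem~\ref{thm:flags}.
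\end{proof}

The mixed discriminant of a system of equations is computed from the $A$-discriminant of its Cayley configuration \cite{CCDDS}. Thus (a) also decides whether a system is defective, for any number of equations and any supports.

A finer question is which coefficients can be prescribed. A subset $S\subseteq[n]$ is independent in the {\em algebraic matroid} of a variety $X\subset\C^n$ if general values of the coordinates in $S$ can be completed to a point of $X$. The rank of any subset $S$ is the dimension of the image of $X$ under the coordinate projection $\pi_S$.

\begin{theorem}\label{thm:matroid}
Let $V\subseteq W\subseteq\Q^n$. The rank of a set $S$ in the algebraic matroid of $X(V,W)$ equals $|S|-\max\delta(\cP)$, where $\cP$ and $\delta$ refer to the pair $\,V\cap\Q^S\subseteq\pi_S(W)$. This rank can be computed in deterministic polynomial time.
\end{theorem}

\begin{proof}
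The orthogonal complement of $\pi_S(L)$ in $\Q^S$ is $V\cap\Q^S$, and this space is contained in $\pi_S(W)$. The image of $T_W$ is $T_{\pi_S(W)}$. Hence the closure of $\pi_S(X(V,W))$ equals $X(V\cap\Q^S,\pi_S(W))$. Now apply Theorems~\ref{thm:minmax} and~\ref{thm:main}.
\end{proof}

For instance, let $S$ consist of two of the three columns in Example~\ref{ex:prism}. Then $\pi_S(W)$ has dimension three, and the two columns form a Cayley family with $\delta=2-1=1$. So $S$ is dependent. The relation is a $2\times2$-minor.

We next consider resultants. Let $A_1,\ldots,A_k\subset\Z^d$ be nonempty supports, and identify $[n]$ with their disjoint union. Let $V$ be spanned by the indicator vectors of these $k$ blocks, and let $W$ be spanned by $V$ and the $d$ coordinate functions. Then $X(V,W)$ is the {\em resultant variety}, the closure of the set of systems with a common zero in $(\C^*)^d$. The members of a Cayley family are unions of blocks, and splitting them into blocks does not change $Z_\cP$. Hence (\ref{eq:minmax}) becomes the formula of Sturmfels \cite{Stu}:
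$$ \codim X(V,W)\,\,=\,\,\max_{J\subseteq[k]}\Bigl(|J|-\dim\sum_{j\in J}{\rm conv}(A_j)\Bigr). $$
This is the quantity that Jensen and Yu \cite{JY} compute by matroid intersection. They also study {\em specialized resultants}, in which some coefficients are set to general constants. Theorem~\ref{thm:matroid} covers these as well.

\begin{corollary}
The algebraic matroids of $\nabla_A$ and of the resultant variety of $A_1,\ldots,A_k$ have rank functions that are computable in deterministic polynomial time. In particular, one can decide in polynomial time whether either variety remains nonempty when a given set of coefficients is specialized to general values.
\end{corollary}

Our last application concerns polynomials whose Hessian determinant vanishes identically.

\begin{corollary}
Given a finite set $B\subset\Z^d$, the generic rank of the Hessian matrix of a general Laurent polynomial with support $B$ can be computed in deterministic polynomial time, together with integer coefficients that attain it.
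\end{corollary}

\begin{proof}
Affine terms do not affect the Hessian, so we may assume that $B$ is disjoint from $\{0,e_1,\ldots,e_d\}$. Let $A$ be the union of these two sets. By rescaling the variables, it suffices to maximize the rank of the Hessian at $(1,\ldots,1)$. Every polynomial with support in $B$ acquires a singular zero at that point after adding a unique affine function. Hence the claim follows from Theorem~\ref{thm:discriminant}(b).
\end{proof}

The variety $X(V,W)$ is defined for any two subspaces, and Lemma~\ref{lem:tangent} and Proposition~\ref{prop:flags} remain valid in that generality. The inclusion $V\subseteq W$ was used in Theorem~\ref{thm:local}. We do not know whether the dimension of $X(V,W)$ can be computed in deterministic polynomial time without it.

\end{document}
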